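\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Rp{\R_+}
\def\Rpnn{\Rp^{n\times n}}
\def\ga{\alpha}
\def\gl{\lambda}
\def\inc{{\mathcal I}}
\def\diag{\operatorname{diag}}
\def\intl{\operatorname{Intl}}
\def\In{\operatorname{In}}
\def\Out{\operatorname{Out}}

\title{Frobenius normal forms of arbitrary commuting matrices in max algebra and in nonnegative algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary: 15A80, 15B48, secondary: 15A27, 15A18, 15A29}
\keywords{Max algebra, nonnegative matrices, commuting matrices, common eigenvectors, Frobenius normal form, inverse problem}

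\begin{document}

\begin{abstract}
Katz, Schneider and Sergeev described the access relations and the joint spectrum of commuting matrices, in max algebra and in nonnegative algebra, when the classes of each matrix have distinct Perron roots. We remove this assumption. We show that between any two comparable classes of a commuting family lies a class whose Perron roots dominate those of both, and we prove two converses. In max algebra this condition characterizes the Frobenius normal forms of commuting families in which no two zero classes are adjacent. In nonnegative algebra, together with one further condition, it characterizes those in which comparable classes have different vectors of Perron roots. Without these restrictions the characterization problem is NP-hard. We also determine when two commuting matrices in max algebra have a common eigennode, and we show that three positive commuting matrices may have none.
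\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Frobenius~\cite{Fro} says that the eigenvalues of commuting complex matrices $A_1,\ldots,A_r$ can be grouped into $r$-tuples whose images under a polynomial $p$ are the eigenvalues of $p(A_1,\ldots,A_r)$. Katz, Schneider and Sergeev~\cite{KSS} studied this question in max algebra and in nonnegative algebra, where only nonnegative eigenvectors count. They proved that commuting matrices have a common eigenvector, and they identified the tuples under the assumption that the classes of each $A_i$ have distinct Perron roots. In that case all the matrices have the same classes, the same access relation and the same spectral classes, and the tuples are formed by the Perron roots of the spectral classes \cite[Theorems 4.8 and 4.8A]{KSS}.

In max algebra, common eigenvectors have since been studied for more general semigroups~\cite{SLS}, but the theorem on normal forms is still used with its original assumption, see~\cite{AJM}. In nonnegative algebra more is known, from the study of equilibrium states of higher-rank graphs. Commuting families with irreducible sum are treated in~\cite{HLRS}. Common eigenvectors of reducible families are related to the strongly connected components in~\cite{HKR,Chr,Kak}. The result closest to ours is due to Fletcher, an Huef and Raeburn \cite[Theorem 4.2]{FHR}. Under irreducibility and connectivity assumptions on every $A_i$, they show that a final class which strictly dominates all other classes for one matrix does so for every matrix.

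Our aim is to describe the Frobenius normal form of a commuting family with no assumption on its Perron roots, and then to decide whether the description is complete. We attach to each class $\mu$ of $A_1+\cdots+A_r$ the vector $\ga^\mu\in\Rp^r$ of Perron roots of the $r$ diagonal blocks. The central notion is the following \emph{peak property}:
\begin{equation}\label{e:peak}
\text{if }\nu\to\mu,\text{ then there is }\delta\text{ with }\nu\to\delta\to\mu,\quad
\ga^\delta\geq\ga^\nu\ \text{ and }\ \ga^\delta\geq\ga^\mu .
\end{equation}
Here the arrow denotes access, $\delta$ may equal $\nu$ or $\mu$, and vectors are compared entrywise.

Section~\ref{s:spectral} collects the background, and Section~\ref{s:common} treats common eigenvectors. In Section~\ref{s:fnf} we prove the main result, Theorem~\ref{t:main}, which holds for every commuting family in both algebras. It relates the access relation of each matrix to that of the sum, establishes~\eqref{e:peak}, and identifies the tuples in Frobenius' theorem. Theorems 4.8 and 4.8A of~\cite{KSS} follow, together with an inclusion that was proved there only in max algebra.

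The next three sections ask which partially ordered sets, marked by vectors $\ga^\mu$, come from commuting matrices. In max algebra~\eqref{e:peak} is the only constraint, provided that no two adjacent marks vanish (Section~\ref{s:max}). In nonnegative algebra there is exactly one more, provided that comparable elements have different marks (Section~\ref{s:classical}). In both cases the diagonal blocks can be prescribed too. We give no criterion for the remaining cases, and Section~\ref{s:hard} shows that no efficient one exists unless $\mathrm{P}=\mathrm{NP}$. Section~\ref{s:nodes} extends the common eigennode theorem of~\cite{KSS} to reducible pairs and shows that it fails for triples. Examples are given in Section~\ref{s:examples}.

Both algebras live on the set $\Rp$ of nonnegative reals with its usual product. Addition is the usual one in \emph{nonnegative algebra}, and it is $a\oplus b=\max(a,b)$ in \emph{max algebra}. Matrix operations are defined accordingly. As in~\cite{KSS}, we write $+$ for the addition of either algebra when an argument applies to both. Statements in which no algebra is named hold in both.

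\section{The spectral problem}\label{s:spectral}

An \emph{eigenvector} of $A\in\Rpnn$ is a nonzero $x\in\Rp^n$ with $Ax=\beta x$ for some \emph{eigenvalue} $\beta\in\Rp$. The \emph{Perron root} $\gl(A)$ is the maximal geometric cycle mean in max algebra, and the spectral radius in nonnegative algebra. The digraph of $A$ has an edge $(k,l)$ when $a_{kl}>0$, and its strongly connected components are the \emph{classes} of $A$. We write $A[S,T]$ for the submatrix with rows in $S$ and columns in $T$, and $A[S]=A[S,S]$. The Perron root of a class $\kappa$ is $\gl(A[\kappa])$. Every $1\times1$ matrix counts as irreducible.

We use the following standard facts. See~\cite{BP,But} for (i) and (ii). Part (iii) is the Minkowski--Weyl theorem in nonnegative algebra and is due to~\cite{BH} in max algebra. Part (iv) is \cite[Proposition 3.4 and Section 7]{KSS}.

\begin{proposition}\label{p:facts}
Let $A\in\Rpnn$.
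\begin{enumerate}[(i)]
\item $\gl(A)=\gl(A^T)$ is an eigenvalue of $A$, and it is the largest Perron root of a class of $A$.
\item If $x$ is positive and $Ax\leq\beta x$, then $\gl(A)\leq\beta$. If $x$ is positive and $Ax=\beta x$, then $\gl(A)=\beta$.
\item The nonnegative solutions of a system $Bx=Cx$, with $B,C$ nonnegative, form a finitely generated cone.
\item A nonzero finitely generated cone in $\Rp^n$ that is invariant under $A$ contains an eigenvector of $A$.
\end{enumerate}
\end{proposition}

Let $A_1,\ldots,A_r\in\Rpnn$ commute in pairs. The classes of $A_1+\cdots+A_r$ will be called \emph{joint classes}. Each of them is a union of classes of $A_i$. For nodes or classes, $\to$ denotes the existence of a path, possibly of length zero, in the digraph of the sum. The symbol $\to_i$ has the same meaning for $A_i$. The relation $\to$ partially orders the joint classes, and we put
\[
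[\nu,\mu]=\{\delta\mid \nu\to\delta\to\mu\},\qquad \intl(\mu)=\{\nu\mid\nu\to\mu\}.
\]
We say that $\nu$ \emph{covers} $\mu$ if $\nu\neq\mu$ and $[\nu,\mu]=\{\nu,\mu\}$. A set $U$ of joint classes is an \emph{initial segment} if $\intl(\mu)\subseteq U$ for all $\mu\in U$. A class is \emph{final} in $U$ if it has access to no other class of $U$. Sets of classes are identified with their unions.

The \emph{root vector} of a joint class $\mu$ is
\[
\ga^\mu=(\ga_1^\mu,\ldots,\ga_r^\mu),\qquad \ga^\mu_i=\gl(A_i[\mu]).
\]
We call $\mu$ \emph{dominant} if $\ga^\nu\leq\ga^\mu$ for all $\nu\in\intl(\mu)$. A vector $\beta\in\Rp^r$ is a \emph{joint eigenvalue} if some nonzero $y\geq0$ satisfies $A_iy=\beta_iy$ for all $i$.

We shall often restrict the family to a set $J$ which is an interval $[\nu,\mu]$ or an initial segment. A path between two nodes of $J$ stays in $J$, so $(A_iA_j)[J]=A_i[J]A_j[J]$. Thus the matrices $A_i[J]$ commute, and they inherit their classes, access relations and root vectors from the $A_i$. If $J$ is an initial segment, then a common eigenvector of the $A_i[J]$, extended by zeros, is a common eigenvector of the $A_i$.

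\section{Common eigenvectors}\label{s:common}

Throughout this section and the next, $A_1,\ldots,A_r\in\Rpnn$ commute in pairs. The first lemma is the argument of \cite[Theorem 3.5]{KSS}.

\begin{lemma}\label{l:cone}
Let $K=\{x\geq0\mid Bx=Cx\}$, with $B,C$ nonnegative, be nonzero and invariant under every $A_i$. Then $K$ contains a common eigenvector of $A_1,\ldots,A_r$.
\end{lemma}

\begin{proof}
By Proposition~\ref{p:facts}(iii),(iv), the cone $\{x\in K\mid A_1x=\beta_1x\}$ is nonzero for some $\beta_1$. It has the same form as $K$, and by commutativity it is invariant under every $A_i$. Repeat the argument with $A_2,\ldots,A_r$.
\end{proof}

\begin{lemma}\label{l:support}
The support $U$ of a common eigenvector $y$ with joint eigenvalue $\beta$ is an initial segment. Every $\nu\in U$ satisfies $\ga^\nu\leq\beta$, with equality if $\nu$ is final in $U$.
\end{lemma}

\begin{proof}
If $(A_i)_{kl}>0$ and $y_l>0$, then $\beta_iy_k>0$. So $U$ is an initial segment. For $\nu\in U$ the vector $y[\nu]$ is positive and $A_i[\nu]y[\nu]\leq\beta_iy[\nu]$, with equality if $\nu$ is final in $U$. Now use Proposition~\ref{p:facts}(ii).
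\end{proof}

For a common left eigenvector the same holds with all arrows reversed.

A polynomial $p(x_1,\ldots,x_r)$ will be called \emph{admissible} if it is a max polynomial (in max algebra), or a real polynomial with $p(A_1,\ldots,A_r)\geq0$ (in nonnegative algebra). Applying the two lemmas to a single joint class gives the following. In nonnegative algebra its first part is \cite[Proposition 3.1]{HLRS}.

\begin{corollary}\label{c:block}
For each joint class $\mu$, the blocks $A_i[\mu]$ have positive common right and left eigenvectors with joint eigenvalue $\ga^\mu$. Hence $\gl(p(A_1,\ldots,A_r)[\mu])=p(\ga^\mu)$ for every admissible $p$.
\end{corollary}

The next lemma is the key to the peak property.

\begin{lemma}\label{l:twosided}
Some $\beta\in\Rp^r$ is a joint eigenvalue both of $A_1,\ldots,A_r$ and of $A_1^T,\ldots,A_r^T$.
\end{lemma}

\begin{proof}
Let $K$ be the cone of all $Y\in\Rpnn$ with $A_iY=YA_i$ for every $i$. It contains the unit matrix. The maps $Y\mapsto A_iY$ commute, leave $K$ invariant, and are given by nonnegative matrices of order $n^2$. By Lemma~\ref{l:cone} there are $\beta$ and $Y\neq0$ with
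\[
A_iY=\beta_iY=YA_i,\qquad i=1,\ldots,r .
\]
Take a nonzero column and a nonzero row of $Y$.
\end{proof}

\section{Frobenius normal forms}\label{s:fnf}

\subsection{Access relations and joint eigenvalues}

We can now prove the main theorem.

\begin{theorem}\label{t:main}
Let $A_1,\ldots,A_r\in\Rpnn$ commute in pairs.
\begin{enumerate}[(i)]
\item Let $\nu\to\mu$ be joint classes, let $k\in\nu$ and $l\in\mu$ be nodes, and put $M=\max\{\ga_i^\delta\mid\delta\in[\nu,\mu]\}$. Then there are classes $\kappa,\kappa'$ of $A_i$, possibly equal, which both have Perron root $M$ and satisfy
\[
k\to_i\kappa\to\kappa'\to_i l .
\]
\item The root vectors have the peak property~\eqref{e:peak}. In particular, a joint class $\mu$ fails to be dominant if and only if some $\delta\to\mu$ has $\ga^\delta\geq\ga^\mu$ and $\ga^\delta\neq\ga^\mu$.
\item The joint eigenvalues are precisely the root vectors of the dominant classes.
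\item For every admissible $p$, the eigenvalues of $p(A_1,\ldots,A_r)$ are precisely the numbers $p(\ga^\mu)$ with $\mu$ dominant.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $J=[\nu,\mu]$, so that $M=\gl(A_i[J])$. The cone $\{x\geq0\mid A_i[J]x=Mx\}$ is nonzero and invariant under every $A_j[J]$. By Lemma~\ref{l:cone} it contains a common eigenvector $y$ of these matrices. The support of $y$ is a nonempty initial segment of $J$, so it contains $\nu$, and $y_k>0$.

Now apply Lemma~\ref{l:support} to the single matrix $A_i[J]$. The node $k$ has access in $A_i$ to a class $\kappa$ of $A_i$ that is final in the support of $y$, and $\kappa$ has Perron root $M$. Let $\delta\in J$ be the joint class containing $\kappa$. Then $\ga_i^\delta=M$, so the maximum of $\ga_i$ on $[\delta,\mu]$ is again $M$. The same argument for the transposed matrices on $[\delta,\mu]$ gives a class $\kappa'\subseteq[\delta,\mu]$ of $A_i$ with Perron root $M$ and $\kappa'\to_il$. Clearly $\kappa\to\kappa'$.

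(ii) Apply Lemma~\ref{l:twosided} to the family restricted to $[\nu,\mu]$. We obtain a right and a left common eigenvector with the same joint eigenvalue $\beta$. The support of the first contains $\nu$, and that of the second contains $\mu$. By Lemma~\ref{l:support}, $\beta\geq\ga^\nu$ and $\beta\geq\ga^\mu$. Moreover, $\beta=\ga^\delta$ for any final class $\delta$ of the first support. This proves~\eqref{e:peak}.

If $\mu$ is not dominant, apply~\eqref{e:peak} to a class $\nu\to\mu$ with $\ga^\nu\not\leq\ga^\mu$. The resulting $\delta$ has $\ga^\delta\geq\ga^\mu$ and $\ga^\delta\neq\ga^\mu$. The converse is clear.

(iii) By Lemma~\ref{l:support}, a final class in the support of a common eigenvector is dominant, and its root vector is the joint eigenvalue. Conversely, let $\mu$ be dominant, and apply Lemma~\ref{l:twosided} to the family restricted to $\intl(\mu)$. The support of the left eigenvector contains $\mu$, so $\beta\geq\ga^\mu$. The right eigenvector shows that $\beta=\ga^\delta$ for some $\delta\to\mu$, so $\beta\leq\ga^\mu$. Hence $\beta=\ga^\mu$, and we extend the right eigenvector by zeros.

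(iv) We argue as in \cite[Theorem 3.6]{KSS}. A common eigenvector with joint eigenvalue $\beta$ is an eigenvector of $p(A_1,\ldots,A_r)$ for $p(\beta)$. Conversely, the eigenvectors of $p(A_1,\ldots,A_r)$ for a given eigenvalue form, with $0$, a cone invariant under every $A_i$. By Lemma~\ref{l:cone} it contains a common eigenvector. Now use (iii).
\end{proof}

The middle step $\kappa\to\kappa'$ in (i) cannot be omitted, as the case $A_i=I$ shows.

Following~\cite{KSS}, call a class of a single matrix \emph{premier spectral} if its Perron root exceeds that of every other class with access to it. Call it \emph{spectral} if no other class has access to it, or if its Perron root is positive and at least that of every class with access to it. We say that $A_i$ is \emph{separated} if any two distinct classes $\kappa,\kappa'$ of $A_i$ with $\kappa\to\kappa'$ have different Perron roots. A matrix whose classes have distinct Perron roots is separated.

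\begin{corollary}\label{c:kss}
\begin{enumerate}[(i)]
\item The relations $\to_i$ and $\to$ coincide if and only if $\kappa\to\kappa'$ implies $\kappa\to_i\kappa'$ for all classes $\kappa,\kappa'$ of $A_i$ with equal Perron roots.
\item If $A_i$ is separated, then its classes and its access relation are the joint ones. Its spectral classes, its premier spectral classes and the dominant classes all coincide.
\item If every $A_i$ is separated, then these are also the spectral classes, and the premier spectral classes, of $A_1+\cdots+A_r$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate from Theorem~\ref{t:main}(i), and it implies the first claim of (ii). If $A_i$ is separated and $\mu$ is dominant, then $\ga_i^\nu<\ga_i^\mu$ for all other $\nu\to\mu$. If $\mu$ is not dominant, then the class $\delta$ of Theorem~\ref{t:main}(ii) has $\ga_i^\delta>\ga_i^\mu$. This proves (ii). Under the assumption of (iii), these strict inequalities hold for every $i$. They pass to the sum, whose Perron root on a joint class $\mu$ is $\ga_1^\mu+\cdots+\ga_r^\mu$ by Corollary~\ref{c:block}.
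\end{proof}

Corollary~\ref{c:kss} and Theorem~\ref{t:main}(iv) contain Theorems 4.8 and 4.8A of~\cite{KSS}. In nonnegative algebra, part (iii) also shows that the premier spectral classes of the sum are premier spectral for each $A_i$. Theorem 4.8A gives only the opposite inclusion.

\subsection{Supports of common eigenvectors}

By Theorem~\ref{t:main}(iii), the joint eigenvalues obey the same rule in the two algebras. The supports of the eigenvectors do not. We include the nonnegative case for comparison; it is essentially known for the vertex matrices of higher-rank graphs, see~\cite{Chr} and \cite[Proposition 4.1]{FHR}.

\begin{theorem}\label{t:supports}
A nonempty initial segment $U$ is the support of a common eigenvector with joint eigenvalue $\beta$ if and only if every final class of $U$ is dominant with root vector $\beta$ and, in addition,
\begin{enumerate}[(a)]
\item in max algebra, $A_i[U]=0$ whenever $\beta_i=0$;
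\item in nonnegative algebra, no other class of $U$ has root vector $\beta$.
\end{enumerate}
\end{theorem}

\begin{proof}
The condition on final classes is necessary by Lemma~\ref{l:support}, and (a) is clearly necessary. In nonnegative algebra, let $y$ be the eigenvector, let $\nu\in U$, and let $v$ be a positive common left eigenvector of the $A_i[\nu]$. Then
\begin{equation}\label{e:gap}
(\beta_i-\ga_i^\nu)\,v\,y[\nu]=v\,A_i[\nu,U\setminus\nu]\,y[U\setminus\nu].
\end{equation}
If $\nu$ is not final in $U$, the right side is positive for some $i$. This gives (b).

For sufficiency in nonnegative algebra, let $\mu$ be final in $U$. The proof of Theorem~\ref{t:main}(iii) gives a common eigenvector for $\beta$ supported in $\intl(\mu)$. By Lemma~\ref{l:support} and (b), its support is all of $\intl(\mu)$. Add these vectors over all final $\mu$.

In max algebra we restrict the family to $U$. Let $x$ be the vector given by Corollary~\ref{c:block} on each final class and equal to zero elsewhere. For $\beta_i>0$ put $B_i=A_i[U]/\beta_i$. Then $\gl(B_i)=1$, so the series $B_i^*=I\oplus B_i\oplus B_i^2\oplus\cdots$ equals a finite partial sum. Since $x\leq B_ix$, we have $B_iB_i^*x=B_i^*x$. All these matrices commute, so $y=(\prod_{\beta_i>0}B_i^*)x$ is fixed by every $B_i$. By (a), $y$ is a common eigenvector for $\beta$. As $y\geq x$, its support is $U$.
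\end{proof}

\begin{remark}
Suppose that $\ga_j^\nu<\ga_j^\mu$ for one index $j$ and all $\nu\to\mu$ other than $\mu$. By Theorem~\ref{t:main}(ii), $\mu$ is dominant. In nonnegative algebra, Theorem~\ref{t:supports} and~\eqref{e:gap} then show that $\ga_i^\nu<\ga_i^\mu$ exactly when $A_i$ has an edge from $\nu$ to another class of $\intl(\mu)$. This contains \cite[Theorem 4.2]{FHR}.
\end{remark}

\section{Prescribed normal forms in max algebra}\label{s:max}

A \emph{marked poset} is a finite partially ordered set $(P,\to)$ with a \emph{mark} $\ga^\mu\in\Rp^r$ for each $\mu\in P$. It is \emph{realizable} in one of the two algebras if it is isomorphic to the poset of joint classes of $r$ commuting matrices, marked by the root vectors. Intervals, covers and the peak property make sense for any marked poset. We write $X(\nu,\mu)$ for the entries of a matrix indexed by $P$.

Our realizations will have diagonal blocks of order one. The following lemma, valid in both algebras, then allows arbitrary blocks.

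\begin{lemma}\label{l:blocks}
Let $P$ be realized by matrices $M_1,\ldots,M_r$ whose joint classes are the singletons of $P$. For each $\mu\in P$ let $B_1^\mu,\ldots,B_r^\mu$ be commuting matrices with irreducible sum and with Perron roots $\ga_1^\mu,\ldots,\ga_r^\mu$. Then $P$ has a realization with $A_i[\mu]=B_i^\mu$ for all $i$ and $\mu$.
\end{lemma}

\begin{proof}
Let $u^\mu$ and $v^\mu$ be positive common right and left eigenvectors of the $B_i^\mu$, normalized by $v^\mu u^\mu=1$. Put $A_i[\mu]=B_i^\mu$, and $A_i[\nu,\mu]=M_i(\nu,\mu)\,u^\nu v^\mu$ for $\nu\neq\mu$. Then
\[
(A_iA_j)[\mu]=B_i^\mu B_j^\mu,\qquad
(A_iA_j)[\nu,\mu]=(M_iM_j)(\nu,\mu)\,u^\nu v^\mu\quad(\nu\neq\mu).
\]
So the $A_i$ commute, and their blocks give the required access relation.
\end{proof}

\begin{theorem}\label{t:max}
Let $P$ be a marked poset in which no element with mark $0$ covers another element with mark $0$. Then $P$ is realizable in max algebra if and only if it has the peak property. In that case the diagonal blocks can be prescribed as in Lemma~\ref{l:blocks}.
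\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{t:main}(ii). For sufficiency, define
\begin{equation}\label{e:M}
M_i(\nu,\mu)=\max\{\ga_i^\delta\mid\delta\in[\nu,\mu]\},
\end{equation}
where the maximum of the empty set is $0$. Then
\begin{equation}\label{e:MM}
(M_iM_j)(\nu,\mu)=\max\{\ga_i^\gamma\ga_j^{\gamma'}\mid\nu\to\gamma\to\gamma'\to\mu\}
=\max\{\ga_i^\delta\ga_j^\delta\mid\delta\in[\nu,\mu]\},
\end{equation}
where the second equality comes from~\eqref{e:peak} applied to $\gamma\to\gamma'$. The last expression is symmetric in $i$ and $j$, so the $M_i$ commute. Their diagonal entries are the marks, and $M_i(\nu,\mu)=0$ unless $\nu\to\mu$. If $\nu$ covers $\mu$, then $M_i(\nu,\mu)>0$ for some $i$ by assumption. Hence the $M_i$ realize $P$.
\end{proof}

\section{Classical nonnegative matrices}\label{s:classical}

In this section all operations are the usual ones. A marked poset has the \emph{plateau property} if, for every $i$ and all $\nu\to\mu$,
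\begin{equation}\label{e:plateau}
\ga_i^\nu=\ga_i^\mu=\max_{\delta\in[\nu,\mu]}\ga_i^\delta
\quad\Longrightarrow\quad \ga_i\text{ is constant on }[\nu,\mu].
\end{equation}
This holds trivially if distinct comparable elements have marks that differ in every coordinate.

We shall construct realizations by successive similarities in the algebra $\inc$ of real matrices $X$ indexed by $P$ with $X(\nu,\mu)=0$ unless $\nu\to\mu$. Restriction to an interval is multiplicative on $\inc$. In particular, similarities in $\inc$ preserve diagonal entries.

\begin{lemma}\label{l:step}
Let $A_1,\ldots,A_r\in\inc$ have diagonal entries $A_i(\mu,\mu)=\ga_i^\mu$, and suppose that their rows and columns with index $\delta$ vanish off the diagonal. Let $e$ be the $\delta$th unit column. Let $u$ be a column supported on $\{\nu\neq\delta\mid\nu\to\delta\}$ and $v$ a row supported on $\{\mu\neq\delta\mid\delta\to\mu\}$, and put
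\[
x_i=(\ga_i^\delta I-A_i)u,\qquad y_i=v(\ga_i^\delta I-A_i).
\]
Then there is $S\in\inc$, with $S^{-1}\in\inc$, such that for all $i$
\begin{equation}\label{e:step}
SA_iS^{-1}=A_i+x_ie^T+ey_i+\tfrac12(x_iv+uy_i).
\end{equation}
\end{lemma}

\begin{proof}
We have $e^Tu=ve=vu=0$. Hence $N=ue^T-ev$ satisfies $N^2=-uv$ and $N^3=0$, and $S=I+N-\frac12uv$ has inverse $I-N-\frac12uv$. The matrix $B=A_i-\ga_i^\delta I$ satisfies $Be=0$ and $e^TB=0$. Also $vBu=0$, since no element in the support of $v$ has access to one in the support of $u$. Therefore
\[
SBS^{-1}=(I-ev-\tfrac12uv)\,B\,(I-ue^T-\tfrac12uv)=B-Bue^T-evB-\tfrac12(Buv+uvB),
\]
which is~\eqref{e:step}.
\end{proof}

\begin{theorem}\label{t:classical}
Let $P$ be a marked poset in which distinct comparable elements have different marks. Then $P$ is realizable in nonnegative algebra if and only if it has the peak property and the plateau property. In that case the diagonal blocks can be prescribed as in Lemma~\ref{l:blocks}.
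\end{theorem}

\begin{proof}
\emph{Necessity.} The peak property holds by Theorem~\ref{t:main}(ii). Suppose that~\eqref{e:plateau} fails for $i$ and $J=[\nu,\mu]$. Put $M=\ga_i^\nu=\ga_i^\mu$, and take a node $k$ in a class $\gamma\in J$ with $\ga_i^\gamma<M$. Theorem~\ref{t:main}(i), applied to $[\nu,\gamma]$ and to $[\gamma,\mu]$, gives classes $\kappa,\kappa'$ of $T=A_i[J]$ with Perron root $M$ and $\kappa\to_ik\to_i\kappa'$. They are distinct, because the class of $k$ in $A_i$ has a smaller Perron root.

By Rothblum's index theorem~\cite{Rot}, the index of the spectral radius of a nonnegative matrix is the largest length of a chain of classes having that spectral radius. So the resolvent of $T$ has a pole of some order $d\geq2$ at $M=\gl(T)$. The matrix
\[
Y=\lim_{t\downarrow M}\,(t-M)^d(tI-T)^{-1}
\]
is nonnegative and nonzero. It commutes with every $A_j[J]$, and $Y[\delta,\delta']=0$ unless $\delta\to\delta'$. Each $A_i[\delta]$ has a positive eigenvector, so its resolvent, which is nonnegative for $t>M$, is $O((t-M)^{-1})$. Hence the diagonal blocks of $Y$ vanish.

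Choose an interval $[\delta,\delta']$ that is minimal subject to $Y[\delta,\delta']\neq0$. Then $\delta\neq\delta'$, and minimality gives
\[
A_j[\delta]\,Y[\delta,\delta']=Y[\delta,\delta']\,A_j[\delta']\quad\text{for all }j.
\]
Multiplying on the left and on the right by the positive eigenvectors of Corollary~\ref{c:block}, we get $\ga^\delta=\ga^{\delta'}$. This contradicts the assumption on $P$.

\emph{Sufficiency.} List the elements of $P$ so that the sum of the coordinates of the mark is nondecreasing. The words ``earlier'', ``later'' and ``last'' refer to this list. Since comparable elements have different marks, the peak property has the following consequence.
\begin{quote}
$(*)$ Between any two comparable elements lies an element which is not earlier than either of them and whose mark dominates both of their marks.
\end{quote}
For $\delta\in P$ put
\begin{align*}
L(\delta)&=\{\nu\neq\delta\mid\nu\to\delta\text{ and $\delta$ is last in }[\nu,\delta]\},\\
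R(\delta)&=\{\mu\neq\delta\mid\delta\to\mu\text{ and $\delta$ is last in }[\delta,\mu]\}.
\end{align*}
By $(*)$, $\ga^\delta$ dominates the marks of all elements of $L(\delta)\cup R(\delta)$. If $\nu\in L(\delta)$, then $[\nu,\delta]\subseteq L(\delta)\cup\{\delta\}$, and similarly for $R(\delta)$.

Start with the diagonal matrices $A_i=\diag(\ga_i^\mu)_{\mu\in P}$. Apply Lemma~\ref{l:step} to each $\delta$ in the order of the list, using vectors $u$ and $v$ with supports $L(\delta)$ and $R(\delta)$. By induction, the rows and columns of the elements not yet treated vanish off the diagonal, so the lemma applies. At every stage the $A_i$ commute, and each is similar in $\inc$ to the initial diagonal matrix. Hence, at every stage:
\begin{quote}
$(**)$ If $\ga_i$ is constant on an interval $J$, then $A_i[J]$ is a scalar matrix.
\end{quote}

We now choose $u$ and $v$ at step $\delta$. For $\nu\to\delta$ with $\nu\neq\delta$ we have
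\begin{equation}\label{e:x}
x_i(\nu)=(\ga_i^\delta-\ga_i^\nu)u_\nu-\sum_{\gamma\in[\nu,\delta]\setminus\{\nu,\delta\}}A_i(\nu,\gamma)u_\gamma .
\end{equation}
By $(**)$, $x_i(\nu)=0$ if $\ga_i$ is constant on $[\nu,\delta]$. By the plateau property this is so whenever $\nu\in L(\delta)$ and $\ga_i^\nu=\ga_i^\delta$. Choose the entries $u_\nu>0$, $\nu\in L(\delta)$, by induction on the size of $[\nu,\delta]$, so large that $x_i(\nu)>0$ for all $i$ with $\ga_i^\nu<\ga_i^\delta$. Choose $v$ symmetrically. Then, for $\nu\in L(\delta)$ and $\mu\in R(\delta)$, the number
\[
x_i(\nu)v_\mu+u_\nu y_i(\mu)
\]
is positive whenever $\ga_i^\delta>\min(\ga_i^\nu,\ga_i^\mu)$. Multiply $u$ by a constant so large that, in all these cases, the $(\nu,\mu)$ entry of~\eqref{e:step} is positive. This completes the step.

The intermediate matrices may have negative entries. We claim that, at the end, $A_i(\nu,\mu)>0$ whenever $\ga_i$ is not constant on $[\nu,\mu]$. By $(**)$ all other off-diagonal entries are zero. Since comparable elements have different marks, the claim implies that the $A_i$ are nonnegative and realize $P$.

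Fix such $i,\nu,\mu$, and put $m=\min(\ga_i^\nu,\ga_i^\mu)$. Call $\gamma\in[\nu,\mu]$ \emph{active} if $\ga_i^\gamma>m$. Active elements exist: if $\ga_i^\nu\neq\ga_i^\mu$ then an endpoint is active, and otherwise we use the plateau property. Let $\delta$ be the last active element. By $(*)$:
\begin{quote}
$(*{*}*)$ No element of $[\nu,\mu]$ that is comparable with an active element is later than $\delta$.
\end{quote}
In particular $\nu\in L(\delta)\cup\{\delta\}$ and $\mu\in R(\delta)\cup\{\delta\}$. After step $\delta$ the entry $A_i(\nu,\mu)$ is positive. Indeed, it equals $x_i(\nu)>0$ if $\delta=\mu$, it equals $y_i(\mu)>0$ if $\delta=\nu$, and otherwise it is positive by the scaling of $u$.

A later step $\gamma$ has $\gamma\neq\nu,\mu$, so it adds $\frac12(x_i(\nu)v_\mu+u_\nu y_i(\mu))$ to this entry, where the vectors are now those of step $\gamma$. Suppose that $x_i(\nu)v_\mu\neq0$. Then $\nu\to\gamma\to\mu$ and $\mu\in R(\gamma)$, so $\ga_i^\gamma\geq\ga_i^\mu\geq m$. By $(*{*}*)$, the interval $[\nu,\gamma]$ contains no active element. Thus $\ga_i\leq m$ on $[\nu,\gamma]$, with equality at both ends. By the plateau property $\ga_i$ is constant there, and so $x_i(\nu)=0$ by~\eqref{e:x} and $(**)$. This is a contradiction. Symmetrically, $u_\nu y_i(\mu)=0$. Hence the entry does not change after step $\delta$, and the claim follows.
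\end{proof}

\section{The remaining cases}\label{s:hard}

The restrictions on $P$ in Theorems~\ref{t:max} and~\ref{t:classical} cannot be dropped, and no efficiently testable conditions can take their place unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{t:hard}
In each of the two algebras it is NP-hard to decide whether a marked poset is realizable. This remains true for $r=6$ and for posets with marks in $\{0,1,2\}^6$ that have the peak and plateau properties.
\end{theorem}

\begin{proof}
We reduce from $3$-colourability of a graph $G$, which is NP-complete~\cite{GJ}. The six matrices are indexed by $1,2,3,1',2',3'$. For vertices $a,c$ of $G$, let $\Gamma_{ac}$ be the set of pairs $(i,j)\in\{1,2,3\}^2$ such that $i=j$ if $a=c$, and $i\neq j$ if $a$ and $c$ are adjacent.

\emph{The poset.} For each vertex $a$ take a top element $t_a$ and a bottom element $b_a$. Take \emph{middle} elements $h$ and $w_{acij},\bar w_{acij}$, for all $a,c$ and $(i,j)\in\Gamma_{ac}$, with
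\[
t_a\to h\to b_c,\qquad t_a\to w_{acij}\to b_c,\qquad t_a\to\bar w_{acij}\to b_c .
\]
All these elements have mark $0$, and we call their set $F$. Each middle element gets two sets of indices:
\begin{gather*}
\In(h)=\{1,2,3\},\qquad\Out(h)=\{1',2',3'\},\\
\In(w_{acij})=\Out(\bar w_{acij})=\{i\},\qquad\Out(w_{acij})=\In(\bar w_{acij})=\{j'\}.
\end{gather*}
For each middle element $m$ add elements $s_m\to m\to z_m$. The mark of $s_m$ is the indicator vector of $\Out(m)$, and that of $z_m$ is the indicator vector of $\In(m)$. Finally add $\omega$, with mark $(2,\ldots,2)$ and $s_m\to\omega\to z_m$ for all $m$. Let $P$ carry the order generated by these relations, all of which are covers.

An interval of $P$ either contains $\omega$, or has at most one nonzero mark, located at an endpoint. The peak and plateau properties follow.

\emph{A realization gives a colouring.} By Corollary~\ref{c:block}, each class in $F$ has zero diagonal blocks and so is a single node. Let a top element $t$ cover $m$. In the interval $[t,z_m]=\{t,m,z_m\}$ the class $z_m$ is dominant. By Theorem~\ref{t:main}(iii) and Lemma~\ref{l:support}, the family restricted to this interval has a positive common eigenvector for $\ga^{z_m}$. Hence $A_q(t,m)=0$ for $q\notin\In(m)$. Symmetrically, $A_q(m,b)=0$ for $q\notin\Out(m)$ and every bottom element $b$.

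Every cover carries an edge. So we can choose $i(a),j(c)\in\{1,2,3\}$ with $A_{i(a)}(t_a,h)>0$ and $A_{j(c)'}(h,b_c)>0$. Then
\[
(A_{j(c)'}A_{i(a)})(t_a,b_c)=(A_{i(a)}A_{j(c)'})(t_a,b_c)>0 .
\]
Thus some middle element $m\in[t_a,b_c]$ has $j(c)'\in\In(m)$ and $i(a)\in\Out(m)$. This means that $(i(a),j(c))\in\Gamma_{ac}$. Taking $a=c$ gives $i(a)=j(a)$, and taking $a,c$ adjacent shows that $a\mapsto i(a)$ is a proper colouring.

\emph{A colouring gives a realization.} Let $\chi$ be a proper colouring. Define matrices $N_q$ indexed by $P$ as follows, where $w=w_{acij}$, $\bar w=\bar w_{acij}$, and all unlisted entries are zero:
\begin{gather*}
N_{\chi(a)}(t_a,h)=N_{\chi(c)'}(h,b_c)=N_i(t_a,w)=N_{j'}(w,b_c)=N_{j'}(t_a,\bar w)=1,\\
N_i(\bar w,b_c)=\begin{cases}1+1&\text{if }(i,j)=(\chi(a),\chi(c)),\\ 1&\text{otherwise.}\end{cases}
\end{gather*}
Here $1+1$ is computed in the algebra at hand. Since $(\chi(a),\chi(c))\in\Gamma_{ac}$, we have $N_iN_{j'}=N_{j'}N_i$. Also $N_iN_j=N_{i'}N_{j'}=0$. So the $N_q$ commute, and every cover inside $F$ carries a positive entry.

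In max algebra put $A_q=M_q\oplus N_q$, with $M_q$ as in~\eqref{e:M}. The only possible nonzero entries of $N_pM_q$ are at positions $(t,z_m)$, where
\[
(N_pM_q)(t,z_m)=N_p(t,m)\,\ga_q^{z_m}\leq\ga_p^{z_m}\ga_q^{z_m}.
\]
By~\eqref{e:MM}, $N_pM_q\leq M_pM_q$, and symmetrically $M_pN_q\leq M_pM_q$. Hence $A_pA_q=M_pM_q\oplus N_pN_q=A_qA_p$, and the $A_q$ realize $P$.

In nonnegative algebra start from the commuting matrices $N_q+\diag(\ga_q^\mu)_{\mu\in P}$ and apply Lemma~\ref{l:step} in three rounds.

First take each $\delta=z_m$, with $v=0$, $u_m=1$, $u_t=2$ for the top elements $t\to m$, and $u$ zero elsewhere. The new entries are $\ga_q^{z_m}$ at $(m,z_m)$ and $2\ga_q^{z_m}-N_q(t,m)\geq0$ at $(t,z_m)$.

Next take each $\delta=s_m$, with $u=0$, $v_m=1$, $v_b=2$ for the bottom elements $b$ with $m\to b$, and $v$ zero elsewhere. The new entries are $\ga_q^{s_m}$ at $(s_m,m)$, $2\ga_q^{s_m}-N_q(m,b)\geq0$ at $(s_m,b)$, and $-\ga_q^{z_m}\geq-1$ at $(s_m,z_m)$.

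Finally take $\delta=\omega$, with $u$ and $v$ the indicator vectors of the sets $\{s_m\}$ and $\{z_m\}$. Then $x_q\geq u$ and $y_q\geq v$. So the entries at $(s_m,\omega)$ and $(\omega,z_m)$ become positive, and every entry at a position $(s_m,z_{m'})$ increases by at least $1$. The resulting matrices are nonnegative and realize $P$.
\end{proof}

\section{Common eigennodes}\label{s:nodes}

This section concerns max algebra only. An \emph{eigennode} of $A$ is a node on a cycle of geometric mean $\gl(A)$. By \cite[Theorem 5.5]{KSS}, two commuting irreducible matrices have a common eigennode. That result rests on \cite[Theorem 5.4]{KSS}, which implies the following: if two Boolean matrices without zero rows commute, then some node lies on a cycle in each of their digraphs.

\begin{theorem}
\begin{enumerate}[(i)]
\item Commuting matrices $A_1,A_2$ with nonzero Perron roots have a common eigennode if and only if $\gl(A_1A_2)=\gl(A_1)\gl(A_2)$.
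\item For every $r\geq3$ there are $r$ pairwise commuting positive matrices of order $r(r-1)$, no three of which have a common eigennode.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Corollary~\ref{c:block}, $\gl(A_1A_2)=\max_\mu\ga_1^\mu\ga_2^\mu$. So the equality holds if and only if some joint class $\mu$ has root vector $(\gl(A_1),\gl(A_2))$. A common eigennode lies in such a class.

Conversely, let $\mu$ be such a class. We follow the scaling argument of \cite[Section 5]{KSS}. Let $D=\diag(u)$, where $u$ is a positive common eigenvector of $A_1[\mu]$ and $A_2[\mu]$. The matrices $D^{-1}A_i[\mu]D/\gl(A_i)$ commute, and the largest entry in each of their rows is $1$. An entry of their product equals $1$ exactly when it is a product of two entries $1$. So the Boolean matrices recording their entries $1$ commute and have no zero rows. A node lying on a cycle of each is a common eigennode.

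(ii) Take as nodes the ordered pairs $(i,j)$ with $i\neq j$ in $\{1,\ldots,r\}$. Let $D_i$ be the set of pairs with first entry $i$, and $U_i$ the set of pairs with second entry $i$. Define
\[
(A_i)_{kl}=\begin{cases}1&\text{if }k\in U_i\text{ or }l\in D_i,\\ 1/2&\text{otherwise.}\end{cases}
\]
For $i\neq j$ the node $(i,j)$ lies in $D_i\cap U_j$, so every entry of $A_iA_j$ equals $1$. Hence the matrices commute, and $\gl(A_i)=1$. In the digraph of $A_i$, an edge of weight $1$ that starts outside $U_i$ ends in $D_i$, and $D_i\cap U_i=\emptyset$. So a cycle of weight $1$ lies entirely in $U_i$ or entirely in $D_i$. Therefore $(i,j)$ is an eigennode only of $A_i$ and $A_j$.
\end{proof}

\section{Examples}\label{s:examples}

\begin{example}
Consider the poset with covers $1\to2\to4$ and $1\to3\to4$, and with marks
\[
\ga^1=(2,1),\qquad\ga^2=(0,0),\qquad\ga^3=(3,3),\qquad\ga^4=(1,2).
\]
It has the peak and plateau properties. In max algebra, formula~\eqref{e:M} gives the commuting pair
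\[
\begin{pmatrix}2&2&3&3\\0&0&0&1\\0&0&3&3\\0&0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&3&3\\0&0&0&2\\0&0&3&3\\0&0&0&2\end{pmatrix}.
\]
A realization in nonnegative algebra is
\[
\begin{pmatrix}2&2&1&0\\0&0&0&1\\0&0&3&2\\0&0&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&2&0\\0&0&0&2\\0&0&3&1\\0&0&0&2\end{pmatrix}.
\]
In both cases the dominant classes are $1$ and $3$, so the joint eigenvalues are $(2,1)$ and $(3,3)$. If the element $3$ is deleted, the remaining chain violates~\eqref{e:peak}. It is then realizable in neither algebra, whatever the sizes of the blocks, although each of its two covers is realizable.
\end{example}

\begin{example}
The chain $1\to2\to3$ with marks $(1,1)$, $(0,0)$, $(1,2)$ is realized in max algebra by
\[
A_1=\begin{pmatrix}1&1&1\\0&0&1\\0&0&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&1&2\\0&0&2\\0&0&2\end{pmatrix}.
\]
The Perron roots of the classes of $A_1$ are not distinct. The dominant classes are $1$ and $3$, so by Theorem~\ref{t:main}(iv) the eigenvalues of $p(A_1,A_2)$ are $p(1,1)$ and $p(1,2)$ for every max polynomial $p$. The plateau property fails for the first coordinate. By Theorem~\ref{t:classical}, this marked chain has no realization in nonnegative algebra.
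\end{example}

\end{document}
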